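\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\stackrel{d}{=}}
\newcommand{\leads}{\rightsquigarrow}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Power tails of multivariate smoothing transforms]{A short proof of power tails for\\ multivariate smoothing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ solve the equation $R\eqdist\sum_{i=1}^N C_iR_i+Q$ in $\R^d$, where the $C_i$ are invertible random matrices subject to an irreducibility condition and a density condition. Buraczewski, Damek, Mentemeier and Mirek proved that $t^\beta\,\Prob(xR>t)\to Ke(x)$, and that $K>0$ exactly when $\E|R|^\beta=\infty$. We give a short, self-contained proof that uses no renewal theorem, no spectral perturbation theory and no complex analysis. A single oscillation estimate yields the limit with a polynomial remainder, and the criterion for $K>0$ is read off from that remainder.
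\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$, random invertible $d\times d$ matrices $C_1,\dots,C_N$ and a random vector $Q\in\R^d$, with an arbitrary joint law. A fixed point of the associated smoothing transform is a random vector $R$ such that
\begin{equation}\label{SFPE}
R\eqdist\sum_{i=1}^N C_iR_i+Q,
\end{equation}
where $R_1,\dots,R_N$ are independent copies of $R$, independent of $(C_1,\dots,C_N,Q)$. The case $Q=0$ is allowed.

For scalar weights, power tails of $R$ were obtained by Guivarc'h \cite{Gui} and by Jelenkovi\'c and Olvera-Cravioto \cite{JO}, the latter extending Goldie's implicit renewal theory \cite{Gol} to trees. For matrices, the basic result is the main theorem of Buraczewski, Damek, Mentemeier and Mirek \cite[Theorem 2.7]{BDMM}. The purpose of this note is to prove it in an elementary way.

\subsection{What does the known proof require?}
In \cite{BDMM} the existence of the limit rests on the regeneration theory developed for affine recursions in \cite{AM}, on the Markov renewal theorem of \cite{Als}, and on a series of moment inequalities. The criterion for $K>0$ needs a second argument, based on quasi-compactness, analytic perturbation of transfer operators \cite{HH} and holomorphic continuation. Later, Buraczewski and Mentemeier \cite{BM} used precise large deviations to prove that $K>0$ for nondegenerate $R$ under further hypotheses, which for fixed $N$ include boundedness of the weights. Their result complements the theorem and takes the existence of the limit from \cite{BDMM}.

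We obtain both parts of the theorem from one estimate. Divided by $e(x)$, a smoothed version of $\Prob(xR>1)$ becomes a function $h$ that is almost harmonic, near the origin, for a Markov chain on $\R^d\setminus\{0\}$. Any two copies of this chain started in a ball about the origin have a fixed chance of meeting, up to a time shift, just after they leave the ball. The oscillation of $h$ on the ball therefore decays like a power of the radius. This gives the limit together with a rate, and if the limit is zero, the rate shows that $\E|R|^\beta<\infty$. Apart from basic facts on Markov chains and martingales, the only result we quote is the Schauder--Tychonoff fixed point theorem.

\subsection{Where the ideas come from}
The change of measure goes back to Kesten \cite{Kes}, and the integral formula for the eigenfunction is taken from \cite{GL,BDGM}. Comparing the tail with its image under the linear part of the equation is Goldie's idea \cite{Gol}. Lemma \ref{lem:minor} is a variant of \cite[Lemma 2.1]{AM} that controls lengths as well as directions. The pointwise inequality in Lemma \ref{lem:defect} is close to one used for similarities in \cite[Section 6]{BDMM}.

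Coupling after a first passage is classical for spread-out renewal processes \cite{Lin,BCF}. The iteration in Section \ref{sec:osc} is modelled on proofs of H\"older continuity of harmonic functions, as in \cite{BL}. Rates of convergence were obtained by other methods for scalar equations in \cite{Gol,JO2}, and in related multivariate problems in \cite{BDP,Boy}.

\section{Statement of the result}

\subsection{Notation and assumptions}
We regard $R$ and $Q$ as column vectors. Matrices act from the right on the set $V=\R^d\setminus\{0\}$ of nonzero row vectors. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $S$ for the unit sphere of $V$, and $x^\sim=x/|x|$. Lebesgue measure restricted to a set $W$ of vectors or matrices is denoted by $\lambda_W$.

Let $C=C_I$, where $I$ is uniform on $\{1,\dots,N\}$ and independent of everything else. Let $\Pi_n$ be the product of the first $n$ terms of a sequence of independent copies of $C$. Put $s_\infty=\sup\{s>0:\E\|C\|^s<\infty\}$ and
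\[
m(s)=N\lim_{n\to\infty}\big(\E\|\Pi_n\|^s\big)^{1/n},\qquad 0<s<s_\infty .
\]
The two structural assumptions are those of \cite{BDMM}:
\begin{enumerate}
\item[(\textsf{irred})] For each $x\in S$ and each nonempty open $U\subset S$, there is $n\ge1$ with $\Prob((x\Pi_n)^\sim\in U)>0$.
\item[(\textsf{density})] There are $n_0\ge1$, $c_0,\rho>0$ and $A\in GL(d,\R)$ with $\Prob(\Pi_{n_0}\in\cdot)\ge c_0\lambda_{B_\rho(A)}$, where $B_\rho(A)$ is the ball of radius $\rho$ about $A$.
\end{enumerate}

\subsection{Asymptotic behavior}

\begin{theorem}\label{thm:main}
Let $(C_1,\dots,C_N,Q)$ take values in $GL(d,\R)^N\times\R^d$ and satisfy \textup{(\textsf{irred})} and \textup{(\textsf{density})}. Suppose that $m(\alpha)=m(\beta)=1$ for some $0<\alpha<\beta<s_\infty$, and that $Q$ has a finite moment of some order greater than $\beta$. Let $R$ be a solution of \eqref{SFPE} with $\E|R|^s<\infty$ for all $0<s<\beta$.

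Then there are a continuous function $e:S\to(0,\infty)$ and constants $K\ge0$, $\gamma>0$ such that
\begin{equation}\label{eq:main}
\sup_{x\in S}\big|t^\beta\,\Prob(xR>t)-Ke(x)\big|=O(t^{-\gamma}),\qquad t\to\infty .
\end{equation}
Moreover, $K>0$ if and only if $\E|R|^\beta=\infty$.
\end{theorem}

This contains \cite[Theorem 2.7]{BDMM}, which assumes $\E|Q|^{s_\infty}<\infty$ and asserts pointwise convergence without a rate. There $R$ is the solution singled out by a contraction argument, and it has all moments of order less than $\beta$. Appendix \ref{app} shows that one finite moment of order greater than $\alpha$ already implies this. We do not treat the companion theorems of \cite{BDMM} on singular matrices and on similarities, whose hypotheses are different.

The assumptions of Theorem \ref{thm:main} are in force from now on. The letter $c$ denotes positive constants that may change from line to line but never depend on the variables $x,r,t,\eta$ or on the function $h$ below.

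\subsection{The structure of the paper}
Section \ref{sec:T} constructs $e$ and the Markov chain, and proves two lemmas about the chain. Section \ref{sec:osc} contains the oscillation estimate. Equation \eqref{SFPE} first appears in Section \ref{sec:limit}, where \eqref{eq:main} is proved. Section \ref{sec:pos} deduces the criterion for $K>0$.

\section{The transfer operator and the change of measure}\label{sec:T}

\subsection{Eigenfunctions}
For a Borel function $u$ on $V$, set
\[
Tu(x)=\sum_{i=1}^N\E\,u(xC_i)=N\,\E\,u(xC),\qquad\text{so that}\qquad T^nu(x)=N^n\,\E\,u(x\Pi_n).
\]
Call $u$ \emph{$s$-homogeneous} if $u(tx)=t^su(x)$ for $t>0$. If such a function is continuous and positive, it lies between two positive multiples of $|x|^s$.

\begin{lemma}\label{lem:eigen}
For $0<s<s_\infty$ there is a continuous $s$-homogeneous function $e_s:V\to(0,\infty)$ with $Te_s=m(s)e_s$. Furthermore, $m(s)<1$ for $\alpha<s<\beta$.
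\end{lemma}

\begin{proof}
For a probability measure $\nu$ on the unit column vectors, define a nonzero finite measure $\nu'$ by
\[
\int\varphi\,d\nu'=N\int\E\big[|Cy|^s\varphi((Cy)^\sim)\big]\,\nu(dy).
\]
Sending $\nu$ to the normalization of $\nu'$ is a weakly continuous self-map of the compact convex set of these probability measures. By the Schauder--Tychonoff theorem it has a fixed point, so $\nu'=\kappa\nu$ for some $\nu$ and some $\kappa>0$. The function
\[
e_s(x)=\int|xy|^s\,\nu(dy)
\]
is continuous, $s$-homogeneous and not identically zero, and $Te_s=\kappa e_s$. Given $x$, (\textsf{irred}) provides $n$ with $\kappa^ne_s(x)=N^n\E\,e_s(x\Pi_n)>0$, so $e_s$ is positive. It follows that $N^n\E|x\Pi_n|^s$ is comparable to $\kappa^n$, uniformly in $n$ and $x\in S$. Summing over the standard basis, the same is true of $N^n\E\|\Pi_n\|^s$. Hence $\kappa=m(s)$.

Now let $s=(1-\vartheta)\alpha+\vartheta\beta$ with $0<\vartheta<1$, and put $w=e_\alpha^{1-\vartheta}e_\beta^{\vartheta}$. H\"older's inequality gives $T^{n_0}w(x)\le w(x)$, with equality only if $(e_\beta/e_\alpha)(x\Pi_{n_0})$ is almost surely constant. That cannot happen: $e_\beta/e_\alpha$ is continuous and $(\beta-\alpha)$-homogeneous, and the support of $\Pi_{n_0}$ contains $tA$ for all $t$ near $1$. At a point $x$ where the $0$-homogeneous function $e_s/w$ attains its maximum $b$, we get
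\[
m(s)^{n_0}e_s(x)=T^{n_0}e_s(x)\le b\,T^{n_0}w(x)<b\,w(x)=e_s(x).\qedhere
\]
\end{proof}

\subsection{The transformed chain}
Put $e=e_\beta$, and fix $\eps\in(0,\frac12]$ so small that
\[
2\eps<\beta,\qquad \alpha<\beta-\eps,\qquad \beta+\eps<s_\infty,\qquad \E|Q|^{\beta+\eps}<\infty .
\]
Since $Te=e$, the formula $Ph=T(eh)/e$ defines a Markov kernel $P$ on $V$, with
\begin{equation}\label{eq:Pn}
P^n(x,dy)=N^n\,\frac{e(y)}{e(x)}\,\Prob(x\Pi_n\in dy).
\end{equation}
This kernel commutes with dilations. Let $(X_n)$ be the corresponding chain, started at $x$ under $\Prob_x$. Lemma \ref{lem:eigen}, applied with $s=\beta\pm\eps$, gives $\E_x|X_n|^{\pm\eps}\le c\,m(\beta\pm\eps)^n|x|^{\pm\eps}$, with $c$ independent of $n$. As $m(\beta-\eps)<1$, we obtain
\begin{equation}\label{eq:mom}
\E_x\sum_{n\ge0}|X_n|^{-\eps}\le c|x|^{-\eps},\qquad\qquad \E_x|X_1|^{\eps}\le c|x|^{\eps}.
\end{equation}
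In particular $|X_n|\to\infty$, so the exit time $\tau_r=\inf\{n\ge0:|X_n|>r\}$ is almost surely finite.

\begin{lemma}\label{lem:exit}
For each integer $j\ge0$ there is a constant $c(j)$ such that
\[
\E_x\sum_{k=0}^{\tau_r+j}|X_k|^\eps\le c(j)\,r^\eps\qquad\text{whenever }0<|x|\le r .
\]
\end{lemma}

\begin{proof}
Start the chain at a point $y$ of the shell $\{t/2<|\cdot|\le t\}$. By \eqref{eq:mom}, the expected number of visits to this shell is at most $t^\eps\,\E_y\sum_n|X_n|^{-\eps}\le c$. By the strong Markov property, the same bound holds for every starting point.

Put $\Sigma_j=\E_x\sum_{k<\tau_r+j}|X_k|^\eps$. Summing over the shells with $t=2^{-i}r$, $i\ge0$, gives $\Sigma_0\le cr^\eps$. The event $\{k<\tau_r+j\}$ is determined by $X_0,\dots,X_k$, so the second bound in \eqref{eq:mom} gives $\Sigma_{j+1}\le|x|^\eps+c\,\Sigma_j$. The claim follows by induction.
\end{proof}

\subsection{Minorization}

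\begin{lemma}\label{lem:minor}
For every compact $F\subset V$ there are $n\ge1$, $p>0$ and a probability measure $\phi$ on $V$ such that $\sum_{k=1}^nP^k(x,\cdot)\ge p\,\phi$ for all $x\in F$.
\end{lemma}

\begin{proof}
Write $x\leads y$ if there are $k\ge1$, $p>0$ and open neighborhoods $U\ni x$, $W\ni y$ in $V$ such that
\[
\Prob(x'\Pi_k\in\cdot)\ge p\,\lambda_W\qquad\text{for all }x'\in U .
\]
The set of such pairs $(x,y)$ is open and invariant under $(x,y)\mapsto(tx,ty)$, $t>0$. We need two further properties.

(a) \emph{$x\leads xA$ for all $x\in V$.} The ball $B_\rho(A)$ contains the matrices $A+H$ with $H$ in the Hilbert--Schmidt ball of radius $\rho$. The map $H\mapsto xH$ sends Lebesgue measure on the latter ball to a measure with density at least $c|x|^{-d}$ on $\{|y|<\rho|x|/2\}$. Indeed, by rotation invariance we may assume that $xH$ is $|x|$ times the first row of $H$. By (\textsf{density}), the law of $x\Pi_{n_0}$ thus dominates $c|x|^{-d}$ times Lebesgue measure on the ball of radius $\rho|x|/2$ about $xA$. This holds for every $x$, and (a) follows.

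(b) \emph{If $x\Pi_j$ lies in $\{y:y\leads z\}$ with positive probability, then $x\leads z$.} Choose $y\leads z$ in the support of $x\Pi_j$, and let $k$ and $U\ni y$ be as in the definition. By Fatou's lemma, $\Prob(x'\Pi_j\in U)$ is bounded away from zero for $x'$ near $x$. Since $\Pi_{j+k}$ is the product of $\Pi_j$ and an independent copy of $\Pi_k$, we get $x\leads z$. In particular, $\leads$ is transitive.

Fix $z\in V$ and let $O=\{x:x\leads z\}$, so that $tO=\{x:x\leads tz\}$. The set $O$ is open, and nonempty by (a). The sets $tO$ with rational $t>0$ exhaust the open cone generated by $O$. By (\textsf{irred}), for each $x$ some $x\Pi_j$ lies in one of them with positive probability, and then (b) shows that $x$ lies in it too. Thus the sets $tO$ cover $V$, and $F\subset t_1O\cup\dots\cup t_lO$ for suitable $t_i>0$.

It also follows that $\Gamma=\{t>0:z\leads tz\}$ is nonempty. Being open and closed under multiplication, $\Gamma$ contains an interval $[a,b]$ with $a<b$, and hence every $[a^j,b^j]$. For large $j$, the number $t=a^j\max_it_i$ therefore satisfies $t/t_i\in\Gamma$ for all $i$. So each $x\in F$ satisfies $x\leads t_iz\leads tz$ for some $i$.

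Cover $F$ by finitely many of the corresponding neighborhoods $U$. We obtain $n\ge1$, $p>0$ and a closed ball $W\subset V$ about $tz$ such that $\sum_{k=1}^n\Prob(x\Pi_k\in\cdot)\ge p\,\lambda_W$ for all $x\in F$. Finally, $e(y)/e(x)$ is bounded away from zero for $x\in F$ and $y\in W$, so \eqref{eq:Pn} completes the proof.
\end{proof}

\section{Decay of oscillation}\label{sec:osc}

The next proposition replaces both the renewal theorem and the holomorphic argument.

\begin{proposition}\label{prop:osc}
There are $\delta,c>0$ with the following property. If $M>0$ and a Borel function $h:V\to\R$ satisfy
\[
|h(x)|\le M|x|^{-\eps},\qquad |h(x)-Ph(x)|\le M|x|^{\eps}\qquad(x\in V),
\]
then $h(0):=\lim_{x\to0}h(x)$ exists in $\R$, and $|h(x)-h(0)|\le cM|x|^\delta$ for all $x\in V$.
\end{proposition}

\begin{proof}
We may take $M=1$.

\textsc{Step 1: stopping.} With $g=h-Ph$, the process $h(X_n)+\sum_{k<n}g(X_k)$ is a martingale. Stopped at $\tau_r+j$, it is dominated by $\sum_{n\ge0}|X_n|^{-\eps}+\sum_{k<\tau_r+j}|X_k|^\eps$, which is integrable by \eqref{eq:mom} and Lemma \ref{lem:exit}. Optional stopping and the same lemma give
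\begin{equation}\label{eq:stop}
\big|h(x)-\E_xh(X_{\tau_r+j})\big|\le c(j)\,r^\eps,\qquad |x|\le r .
\end{equation}
Take $r=1$ and $j=0$. Since $|h|\le1$ outside the unit ball, we see that $|h|\le1+c(0)$ on $V$.

\textsc{Step 2: a common component.} By Lemma \ref{lem:exit} and Markov's inequality, there is $L>1$ such that $\Prob_x(r<|X_{\tau_r}|\le Lr)\ge\frac12$ whenever $|x|\le r$. Take $n$ and $\phi$ from Lemma \ref{lem:minor} for $F=\{1\le|y|\le L\}$, and let $\phi_r$ be the image of $\phi$ under $y\mapsto ry$. By the strong Markov property and dilation invariance, there is $p\in(0,1)$ such that, whenever $|x|\le r$,
\[
\frac1n\sum_{j=1}^n\Prob_x(X_{\tau_r+j}\in\cdot)=p\,\phi_r+(1-p)\,\mu_{x,r}
\]
for some probability measure $\mu_{x,r}$. Lemma \ref{lem:exit} gives $\int|y|^\eps\mu_{x,r}(dy)\le cr^\eps$.

Now consider the bounded nondecreasing function
\[
D(r)=\sup\{|h(x)-h(x')|:0<|x|,|x'|\le r\}.
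\]
Given $|x|,|x'|\le r$, let $Y,Y'$ have laws $\mu_{x,r},\mu_{x',r}$, and put $Z=\max(|Y|,|Y'|)$. Average \eqref{eq:stop} over $j=1,\dots,n$, for $x$ and for $x'$, and subtract. The terms involving $\phi_r$ cancel, so
\begin{equation}\label{eq:contract}
|h(x)-h(x')|\le(1-p)\,\E D(Z)+c_1r^\eps,\qquad \E Z^\eps\le c_2r^\eps .
\end{equation}
Here $p,c_1,c_2$ do not depend on $x,x',r$ or $h$. By Step 1 we may enlarge $c_1$ so that also $D\le c_1$.

\textsc{Step 3: iteration.} Choose $\delta\in(0,\eps]$ so small that $\theta:=(1-p)c_2^{\delta/\eps}<1$. By Jensen's inequality, $(1-p)\,\E Z^\delta\le\theta r^\delta$. Suppose that $D(r)\le a+br^\delta$ for all $r>0$, where $a,b\ge0$. Then
\[
D(r)\le(1-p)a+(\theta b+c_1)\,r^\delta\qquad\text{for all }r>0 .
\]
For $r\le1$ this follows from \eqref{eq:contract}, and for $r>1$ from $D\le c_1$. Starting with $(a,b)=(c_1,0)$ and iterating, we obtain $D(r)\le c_1r^\delta/(1-\theta)$. Hence $h(0)$ exists, and $|h(x)-h(0)|\le D(|x|)\le c|x|^\delta$.
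\end{proof}

\section{Existence of the limit}\label{sec:limit}

For $0<\eta\le1$, let $f_\eta$ equal $0$ on $(-\infty,1]$ and $1$ on $[1+\eta,\infty)$, and be linear in between. Put $u_\eta(x)=\E f_\eta(xR)$.

\begin{lemma}\label{lem:defect}
For all $x\in V$ and $0<\eta\le1$,
\[
0\le u_\eta(x)\le c|x|^{\beta-\eps},\qquad |u_\eta(x)-Tu_\eta(x)|\le c\,\eta^{-1}|x|^{\beta+\eps}.
\]
\end{lemma}

\begin{proof}
The first bound is Markov's inequality. For the second, take real numbers $y_0,\dots,y_N$, let $a\ge b$ be the two largest of $|y_0|,\dots,|y_N|$, and set
\[
\Delta=f_\eta\Big(\sum_{i=0}^Ny_i\Big)-\sum_{i=0}^Nf_\eta(y_i).
\]
Clearly $|\Delta|\le N+1$, and $\Delta=0$ if $a\le1/(N+1)$. Also $|\Delta|\le2Nb/\eta$: the function $f_\eta$ is $\eta^{-1}$-Lipschitz and vanishes at $0$, so we may compare the first term with $f_\eta(y_i)$, where $|y_i|=a$, and bound each of the other $N$ terms by $b/\eta$. Since $2\eps\le1$, these three facts give
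\[
|\Delta|\le c\,\eta^{-1}a^{\beta-\eps}\min(1,b)\le c\,\eta^{-1}\sum_{i\ne j}|y_i|^{\beta-\eps}|y_j|^{2\eps}.
\]

Apply this with $y_0=xQ$ and $y_i=xC_iR_i$ for $i\ge1$. By \eqref{SFPE},
\[
u_\eta(x)-Tu_\eta(x)=\E\Delta+\E f_\eta(xQ),
\]
and the last term is at most $|x|^{\beta+\eps}\,\E|Q|^{\beta+\eps}$. Put $G=|Q|+\sum_i\|C_i\|$, $\xi_0=1$ and $\xi_i=|R_i|$ for $i\ge1$. Then $|y_i|\le|x|G\xi_i$, and $G,\xi_0,\dots,\xi_N$ are independent. Therefore
\[
\E|\Delta|\le c\,\eta^{-1}|x|^{\beta+\eps}\;\E G^{\beta+\eps}\sum_{i\ne j}\E\xi_i^{\beta-\eps}\,\E\xi_j^{2\eps},
\]
and all these moments are finite by the choice of $\eps$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By Lemma \ref{lem:defect}, Proposition \ref{prop:osc} applies to $h_\eta=u_\eta/e$ with $M=c/\eta$. So there is $K_\eta\ge0$ with
\begin{equation}\label{eq:heta}
|h_\eta(x)-K_\eta|\le c\,\eta^{-1}|x|^\delta .
\end{equation}
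Let $q(x)=\Prob(xR>1)/e(x)$. From $f_\eta(y)\le\mathbf 1_{\{y>1\}}\le f_\eta((1+\eta)y)$ and the homogeneity of $e$, we get
\begin{equation}\label{eq:sandwich}
h_\eta(x)\le q(x)\le(1+\eta)^\beta h_\eta((1+\eta)x).
\end{equation}
Hence all limit points of $q(x)$ as $x\to0$ lie in $J_\eta=[K_\eta,(1+\eta)^\beta K_\eta]$. In particular, $\limsup q\le(1+\eta)^\beta\liminf q<\infty$ for every $\eta$, so $K=\lim_{x\to0}q(x)$ exists.

The interval $J_\eta$ contains $K$ and has length at most $c\eta$, because $K_\eta\le K$. By \eqref{eq:heta} and \eqref{eq:sandwich}, $q(x)$ is within $c\eta^{-1}|x|^\delta$ of $J_\eta$. Choosing $\eta=|x|^{\delta/2}$ gives
\[
|q(x)-K|\le c|x|^{\delta/2},\qquad 0<|x|\le1 .
\]
Since $q(x/t)=t^\beta\,\Prob(xR>t)/e(x)$ for $x\in S$, this proves \eqref{eq:main} with $\gamma=\delta/2$.
\end{proof}

\section{Positivity of the constant}\label{sec:pos}

Recall that $\E|R|^\beta=\beta\int_0^\infty t^{\beta-1}\,\Prob(|R|>t)\,dt$. If $K>0$, then \eqref{eq:main} gives $\Prob(|R|>t)\ge ct^{-\beta}$ for large $t$, and the integral diverges. If $K=0$, then \eqref{eq:main}, applied to the standard basis vectors and their negatives, gives $\Prob(|R|>t)=O(t^{-\beta-\gamma})$, and the integral converges. This completes the proof of Theorem \ref{thm:main}. \qed

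\appendix

\section{One moment suffices}\label{app}

This appendix is not needed for Theorem \ref{thm:main}. It shows that the moment hypothesis on $R$ can be weakened.

Suppose only that $R$ solves \eqref{SFPE} and that $\E|R|^s<\infty$ for some $s\in(\alpha,\beta)$. Take $s'\in(s,\beta)$ with $s'-s\le\min(1,\alpha)$. The proof of Lemma \ref{lem:defect}, with exponents $s$ and $s'-s$ in place of $\beta-\eps$ and $2\eps$, gives
\[
0\le u_1\le c\,e_s,\qquad |u_1-Tu_1|\le c\,e_{s'} .
\]
By Lemma \ref{lem:eigen}, $m(s)<1$ and $m(s')<1$. Hence $T^nu_1\to0$, and
\[
\Prob(xR>2)\le u_1(x)=\sum_{n\ge0}T^n(u_1-Tu_1)(x)\le c|x|^{s'},\qquad x\in V.
\]
So $R$ has all moments of order less than $s'$. Finitely many such steps reach any given order less than $\beta$.

\end{document}
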